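# Sharp weighted analytic regularity for the integral fractional Laplacian in polytopes of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem with analytic data for the integral fractional Laplacian, and for all symmetric stable operators with positive analytic kernel, on arbitrary polytopes in $\mathbb R^d$. Derivatives of every order are bounded pointwise by the torsion function times anisotropic distance weights. We determine the torsion function up to constants and obtain the exact range of weights in every $L^q$. The quotient $u/\operatorname{dist}^s$ is analytic up to every analytic piece of the boundary. On curvilinear polytopes the pointwise bounds persist with an arbitrarily small loss, which cannot be removed. Weighted $L^2$ bounds also hold for fractional powers of operators with variable coefficients. The proofs combine complex deformations of the domain with comparison arguments.

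## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open, let $0<s<1$, and let $f$ be analytic on $\overline\Omega$. This article concerns the solution of
$$Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^d\setminus\Omega,\tag{1.1}$$
where $L$ is $(-\Delta)^s$ or, more generally, a symmetric $2s$-stable operator with analytic kernel.

For $L=(-\Delta)^s$ and Lipschitz polyhedra in $\mathbb R^3$, Faustmann, Marcati, Melenk and Schwab [13] proved
$$\big\|r_{\partial\Omega}^{-t-s}\,r_{\mathbf v}^{\beta_\parallel}r_{\mathbf e}^{\beta_\vDash}r_{\mathbf f}^{\beta_\perp}D^\beta u\big\|_{L^2(\omega)}\le C_t\gamma^{|\beta|}|\beta|^{|\beta|},\qquad t<1/2.\tag{1.2}$$
Here $r_\bullet$ is the distance to $\bullet$, and $\omega$ abuts at most one vertex $\mathbf v$, one edge $\mathbf e$ and one face $\mathbf f$. The operator $D^\beta$ takes $\beta_\parallel$ derivatives along $\mathbf e$, $\beta_\vDash$ derivatives along $\mathbf f$ and across $\mathbf e$, and $\beta_\perp$ derivatives normal to $\mathbf f$.

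The weights in (1.2) do not depend on the angles of $\Omega$, and each normal derivative at a face costs a power of $r_{\mathbf f}$. We improve both points. In a vertex-edge-face neighborhood, our results read
$$|D^\beta u|\le C\gamma^{|\beta|}|\beta|!\;r_{\mathbf v}^{\lambda_{\mathbf v}-\lambda_{\mathbf e}-\beta_\parallel}\,r_{\mathbf e}^{\lambda_{\mathbf e}-s-\beta_\vDash}\,r_{\mathbf f}^{\,s-\beta_\perp},\tag{1.3}$$
$$|D^\beta(u/r_{\mathbf f}^s)|\le C\gamma^{|\beta|}|\beta|!\;r_{\mathbf v}^{\lambda_{\mathbf v}-\lambda_{\mathbf e}-\beta_\parallel}\,r_{\mathbf e}^{\lambda_{\mathbf e}-s-\beta_\vDash-\beta_\perp},\tag{1.4}$$
where $\lambda_{\mathbf v},\lambda_{\mathbf e}$ are exponents of the tangent cones. No $\varepsilon$ or logarithm is lost: for $f=1$ and $\beta=0$, both sides of (1.3) are comparable. The corresponding statements hold in every dimension and without a Lipschitz hypothesis. We also treat curved faces, and the operators $(-\nabla\cdot A\nabla)^s$ proposed for study in the conclusion of [13].

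### 1.1. Relation to previous work

The closest results are (1.2) and its planar predecessor [11]. Both rest on the Caffarelli–Silvestre extension and iterated Caccioppoli inequalities. Regularity of finite order in Lipschitz domains is treated in [6, 9, 17].

In smooth domains, $u/r_{\partial\Omega}^s$ is Hölder continuous by [18] and $C^\infty$ by [15]. Its analyticity is known on intervals [1], and for $(-\Delta)^s$ on balls it is accessible through the explicit Green function. We know of no earlier proof for general analytic boundaries or kernels. Cone exponents of $(-\Delta)^s$ are studied in [4, 22], and singular expansions at corners are announced in [14].

Several ideas are borrowed.

- Section 3 adapts the approximate factorization of Bogdan, Kulczycki and Kwaśnicki [5].
- Deducing analyticity from a family of deformations is the parameter trick of Angenent [2]. See [16] for its use in a fractional problem, and [10] for the related shape holomorphy of integral operators.
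- Section 5 combines a Wiener–Hopf factorization, as in [15], with a series inversion modeled on the analytic symbols of [7].
- Lemma 6.3 is Savaré's argument [19], which also underlies [6, 11, 13].

### 1.2. Impact on numerical methods

Bounds of type (1.2) yield exponential convergence of $hp$-FEM on polygons [12] and cuboids [3]. Theorem 2.3 supplies such bounds in all dimensions, with the largest possible weights. Estimate (1.4) suggests that trial functions carrying the factor $r_{\mathbf f}^s$ need no refinement towards faces. No discretization is analyzed here.

### 1.3. Structure of this text

Section 2 states the results. Section 3 compares local solutions with the torsion function. Section 4 treats tangential derivatives, and Section 5 normal derivatives at analytic faces. Section 6 determines the weights in polytopes. Section 7 covers curved faces and variable coefficients, and Section 8 concludes. Appendix A contains a one-dimensional lemma.

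### 1.4. Notation

Real and complex balls are denoted by $B_R(x)$ and $\mathbb B_R(x)$, and the center $0$ is omitted. We write $\delta=r_{\partial\Omega}$ and $x=(x',x_d)$. The space $\widetilde H^s(D)$ consists of the functions in $H^s(\mathbb R^d)$ that vanish a.e. outside $D$. The symbols $\lesssim$ and $\simeq$ hide constants that never depend on the order or directions of differentiation. In Sections 3–5, unless indicated otherwise, constants depend only on the kernel and can be chosen uniformly for its rotations.

## 2. Setting and statement of the main results

Let $K$ be positive, even, real analytic on $\mathbb R^d\setminus\{0\}$, and homogeneous of degree $-d-2s$. Set
$$Lw(x)=\mathrm{P.V.}\!\int (w(x)-w(y))K(x-y)\,dy,$$
$$a(w,v)=\frac12\iint (w(x)-w(y))(v(x)-v(y))K(x-y)\,dx\,dy.$$
There is $\kappa\in(0,1)$ such that the holomorphic extension of $K$ satisfies
$$|K(h+\zeta)-K(h)|\le\frac{|\zeta|}{2\kappa|h|}K(h)\qquad(h\in\mathbb R^d\setminus\{0\},\ \zeta\in\mathbb C^d,\ |\zeta|\le\kappa|h|).\tag{2.1}$$

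For $w\in H^s(\mathbb R^d)$, "$Lw=g$ in $D$" means that $a(w,v)=\int gv$ for all $v\in\widetilde H^s(D)$. The *torsion function* $\phi_D\in\widetilde H^s(D)$ solves $L\phi_D=1$ in $D$. We put $\phi=\phi_\Omega$.

Throughout, $u\in\widetilde H^s(\Omega)$ solves (1.1), the function $f$ is real on $\Omega$, and
$$f\text{ is holomorphic with }|f|\le M\text{ on }\bigcup_{x\in\overline\Omega}\mathbb B_{R_0}(x).\tag{2.2}$$
On a Lipschitz polyhedron, the hypothesis on $f$ in [13] implies (2.2) for some $M,R_0$, by Sobolev embedding and Taylor expansion.

### 2.1. Directional distances

For a unit vector $\nu$, let
$$R_\nu(x)=\min\{R_0,\ \operatorname{dist}(x,\operatorname{supp}\partial_\nu 1_\Omega)\}.$$
Then $R_\nu\ge\min\{R_0,\delta\}$. In a polytope, $R_\nu$ is the truncated distance to the facets that are not parallel to $\nu$. For a tuple $\boldsymbol\nu=(\nu_1,\dots,\nu_k)$ of unit vectors, $k\ge0$, put
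$$D_{\boldsymbol\nu}=\partial_{\nu_1}\cdots\partial_{\nu_k},\qquad R_{\boldsymbol\nu}=R_{\nu_1}\cdots R_{\nu_k}.$$

### 2.2. Polytopes and their faces

A *polytope* is the interior of a finite union of closed $d$-simplices. It need not be convex, connected or Lipschitz.

We fix a finite partition of its boundary into *faces* $F$, which are connected, relatively open subsets of affine subspaces. We require that every $p\in F$ has a ball $B_{8r_p}(p)$ in which $\Omega$ and all faces coincide with cones that have apex $p$ and are invariant under translations parallel to $F$. The vertices, edges and faces of a polyhedron qualify, as do the open simplices of a triangulation of $\partial\Omega$.

Let $\mathcal C_F$ be the cone of $\Omega$ at $F$, moved to the origin. Let $r_F=\operatorname{dist}(\cdot,F)$, and write $G\succeq F$ if $F\subset\overline G$. *Facets* are faces of codimension one.

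A bounded open set $\Omega$ is a *curvilinear polytope* if $\overline\Omega$ is covered by the sets $\Psi(B_1)$ of finitely many charts. A *chart* is a real analytic diffeomorphism $\Psi$, defined near $\overline{B_3}$, such that $\Psi^{-1}(\Omega)\cap B_3=P\cap B_3$ for some polytope $P$.

### 2.3. Statement of the main results

**Theorem 2.1 (pointwise bounds).** *There are $C,\gamma$, depending only on $K$, such that for every bounded open set $\Omega$, every $k\ge 0$ and every $\boldsymbol\nu$,*
$$R_{\boldsymbol\nu}\,|D_{\boldsymbol\nu}u|\le CM\gamma^kk!\;\phi\qquad\text{in }\Omega.$$

For $f=1$ we have $u=\phi$, so no smaller function can replace $\phi$.

**Theorem 2.2 (analyticity up to the boundary).**

(a) *If, near $p\in\partial\Omega$, the set $\Omega$ is one side of a real analytic hypersurface, then $u/\delta^s$ extends real analytically to a neighborhood of $p$.*

(b) *Let $x\in\Omega$ and $\delta(x)<r\le R_0$, and suppose that $\Omega$ coincides with a half-space in $B_r(x)$. Then, with $C,\gamma$ depending only on $K$,*
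$$|D_{\boldsymbol\nu}(u/\delta^s)(x)|\le CM\gamma^kk!\;\frac{\phi(x)}{\delta(x)^s}\prod_{i=1}^k\frac1{\max\{r,R_{\nu_i}(x)\}}.$$

**Theorem 2.3 (exact weights).** *Let $\Omega$ be a polytope. Each face has an exponent $\lambda_F\in[0,2s)$, determined by $K$ and $\mathcal C_F$ through (6.1), with $\lambda_F=s$ for facets. The following hold.*

(a) *Define $\mu_F$ recursively by $\sum_{G\succeq F}\mu_G=\lambda_F$. Then $\phi\simeq\prod_Fr_F^{\mu_F}$ in $\Omega$.*

(b) *Let $1\le q<\infty$, $b_F\in\mathbb R$ and $\omega=\prod_Fr_F^{-b_F}$. The bounds*
$$\|\omega\,R_{\boldsymbol\nu}D_{\boldsymbol\nu}u\|_{L^q(\Omega)}\le C_{\omega,q}M\gamma^kk!\tag{2.3}$$
*hold for all $f$, $k$ and $\boldsymbol\nu$ if and only if*
$$\sum_{G\succeq F}b_G<\lambda_F+\frac{\operatorname{codim}F}{q}\qquad\text{for every face }F.$$
*Here $\gamma$ is the constant of Theorem 2.1.*

(c) *For $q=2$ and $\omega=\delta^{-s-t}$, the bounds (2.3) hold if and only if $t<1/2$.*

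**Theorem 2.4 (curved faces and variable coefficients).** *Let $\Omega$ be a curvilinear polytope and $\Psi$ a chart. Let $R_{\boldsymbol\nu}$ be computed for $P$.*

(a) *For every $\varepsilon>0$ there are $C,\gamma$ such that*
$$R_{\boldsymbol\nu}|D_{\boldsymbol\nu}(u\circ\Psi)|\le CM\gamma^kk!\,(\phi\,\delta^{-\varepsilon})\circ\Psi\qquad\text{in }P\cap B_1.$$
*In general this is false for $\varepsilon=0$.*

(b) *Let $\Omega$ also be Lipschitz. Let $A$ be a bounded, symmetric, uniformly positive definite matrix field on $\mathbb R^d$ that is analytic near $\overline\Omega$. Replace $L$ in (1.1) by the power $(-\nabla\cdot A\nabla)^s$ of the operator on $L^2(\mathbb R^d)$. Then for every $t<1/2$ there are $C,\gamma$ such that*
$$\|(\delta\circ\Psi)^{-s-t}R_{\boldsymbol\nu}D_{\boldsymbol\nu}(u\circ\Psi)\|_{L^2(P\cap B_1)}\le CM\gamma^kk!.$$

**Remark 2.5.** In the neighborhoods of [13], the three directions of $D^\beta$ satisfy $R_\nu\gtrsim r_{\mathbf v}$, $R_\nu\gtrsim r_{\mathbf e}$ and $R_\nu\gtrsim r_{\mathbf f}$, respectively. So Theorem 2.3(c) contains (1.2). In a thin vertex-edge-face neighborhood, Theorem 2.3(a) gives $\phi\simeq r_{\mathbf v}^{\lambda_{\mathbf v}-\lambda_{\mathbf e}}r_{\mathbf e}^{\lambda_{\mathbf e}-s}r_{\mathbf f}^s$. Theorems 2.1 and 2.2(b), with $r\simeq r_{\mathbf e}$, then give (1.3) and (1.4).

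## 3. Comparison with the torsion function

We use two elementary facts. First, if $D$ is bounded, $Lw\le0$ in $D$ and $w\le0$ outside $D$, then $w\le0$; to see this, test with $w_+$. In particular, $|u|\le M\phi$, and $\phi_D$ increases with $D$. Second, if $Lw=g$ in $D$ and $\chi\in C_c^\infty$ equals $1$ near $\overline D$, then
$$L(\chi w)=g+\int(1-\chi(y))w(y)K(\cdot-y)\,dy\quad\text{in }D.\tag{3.1}$$

Define
$$T(w;x_0,R)=\int\frac{|w(y)|\,dy}{(R+|y-x_0|)^{d+2s}},\qquad\Lambda(x_0,R)=1+T(\phi;x_0,R).$$
Both decrease in $R$. They change by a bounded factor if $R$ does, or if $x_0$ moves by $O(R)$.

### 3.1. Local estimates

**Lemma 3.1.** *Let $B=B_R(x_0)$. Let $w\in H^s(\mathbb R^d)$ vanish a.e. in $B\setminus\Omega$ and solve $Lw=g$ in $\Omega\cap B$. Put $S=\|g\|_{L^\infty(\Omega\cap B)}+T(w;x_0,R)$. Then:*

1. *$|w|\le C_\vartheta R^{2s}S$ in $B_{\vartheta R}(x_0)$, for each $\vartheta<1$;*
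2. *$|w|\lesssim S\,\phi_{\Omega\cap B}$ in $B_{R/2}(x_0)$;*
3. *if $R=1$ and $\chi\in C_c^\infty(B)$, then $\|\chi w\|_{H^s}\le C_\chi S$.*

*Proof.* We may assume that $w$ and $\chi$ are real and that $B=B_1$.

(1) This is a standard estimate, cf. [8, Thm. 5.1]. Let $\Pi(t)=\sqrt{t^2+\epsilon^2}-\epsilon$ and $0\le v\in C_c^\infty(B)$. Then $\Pi'(w)v\in\widetilde H^s(\Omega\cap B)$, and convexity gives
$$a(\Pi(w),v)\le a(w,\Pi'(w)v)\le S\int v.$$
Letting $\epsilon\to0$, we find $L|w|\le S$ in $\mathcal D'(B)$.

The symbol of $L$ is positive, smooth off the origin, and homogeneous of degree $2s<d$. So $L$ has a fundamental solution $E$ that is smooth off the origin and homogeneous of degree $2s-d$. It is nonnegative, being the time integral of the heat kernel.

Let $0\le\eta\in C_c^\infty(B_{1-\vartheta})$ equal $1$ near $0$, and put $\Gamma=L((1-\eta)E)$. This function is smooth. It equals $-L(\eta E)$ off the origin, so $|\Gamma(y)|\le C_\vartheta(1+|y|)^{-d-2s}$. The identity $|w|=(\eta E)*L|w|+\Gamma*|w|$ proves (1).

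(2) Take $\chi\in C_c^\infty(B_{9/10})$ equal to $1$ on $B_{4/5}$. By (1) and (3.1), $|\chi w|\lesssim S$ everywhere, and $|L(\chi w)|\lesssim S$ in $D=\Omega\cap B_{3/4}$. Take a smooth $\eta\ge0$ with $\eta=0$ on $B_{1/2}$ and $\eta=1$ outside $B_{3/4}$. Since $L\eta$ is bounded, comparison in $D$ gives $|\chi w|\le C_1S\eta+C_2S\phi_{\Omega\cap B}$.

(3) We have
$$a(\chi w,\chi w)=\int g\chi^2w+\frac12\iint w(x)w(y)(\chi(x)-\chi(y))^2K(x-y)\,dx\,dy.$$
By (1), the right-hand side is at most $C_\chi S^2$. ∎

**Lemma 3.2.** *For all $x_0$ and $R>0$,*
$$\phi\simeq\Lambda(x_0,R)\,\phi_{\Omega\cap B_R(x_0)}\quad\text{in }B_{R/2}(x_0).$$

*Proof.* The upper bound is Lemma 3.1(2). For the lower bound, let $x_0=0$ and $n\ge4$. Lemma 3.1(1) on $B_{nR}$ shows that the integral over $B_{2R}$ contributes at most $Cn^{-d}\Lambda(0,nR)$ to $\Lambda(0,nR)$. Fix $n$ so that $Cn^{-d}\le1/2$.

Let $\chi\in C_c^\infty(B_{2R})$ satisfy $0\le\chi\le1$ and equal $1$ near $\overline{B_R}$. By (3.1),
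$$L(\chi\phi)\gtrsim\Lambda(0,nR)\gtrsim\Lambda(0,R)\quad\text{in }\Omega\cap B_R.$$
Comparison gives $\phi\ge\chi\phi\gtrsim\Lambda(0,R)\phi_{\Omega\cap B_R}$. ∎

### 3.2. Local solutions with analytic data

For $x_0\in\overline\Omega$, let $\mathcal S(x_0,R)$ be the class of complex-valued $w$ as in Lemma 3.1 for which $g$ is bounded and holomorphic on $\mathbb B_R(x_0)$. Put
$$S(w;x_0,R)=\sup_{\mathbb B_R(x_0)}|g|+T(w;x_0,R),\qquad N(w;x_0,R)=\frac{S(w;x_0,R)}{\Lambda(x_0,R)}.$$
For $R\le R_0$, we have $N(u;x_0,R)\le M$. Lemmas 3.1(2) and 3.2 give
$$|w|\lesssim N(w;x_0,R)\,\phi\quad\text{in }B_{R/2}(x_0).\tag{3.2}$$
Split the integral $T(w;x_0,R')$ at radius $R/2$ and use (3.2) on the inner part. This yields
$$N(w;x_0,R')\lesssim N(w;x_0,R)\qquad\text{for all }0<R'\le R.\tag{3.3}$$
The constant does not depend on $R/R'$. This is why no loss occurs between scales.

## 4. Local tangential regularity

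### 4.1. Complex deformations

**Lemma 4.1.** *Let $D$ be bounded and open, and let $Lw=g$ in $D$, with $g$ bounded and holomorphic in the complex $c_0$-neighborhood of $D$. Let $\Phi_z:\mathbb R^d\to\mathbb C^d$ depend holomorphically on a parameter $z$ with $\|z\|<c_0$, and suppose that*
$$\|\Phi_z-\mathrm{id}\|_{W^{1,\infty}}\le C_0\|z\|.$$
*For real $z$, suppose that $\Phi_z$ is real, that it preserves $D$ up to null sets, and that $w\circ\Phi_z=w$ a.e. outside $D$.*

*Then $z\mapsto w\circ\Phi_z$ extends to a holomorphic map $z\mapsto w_z\in w+\widetilde H^s(D)$ for $\|z\|<c$, and*
$$\|w_z\|_{H^s}\le C(\|w\|_{H^s}+\sup|g|).$$
*The constants depend only on $K$, $c_0$, $C_0$ and an upper bound for $\operatorname{diam}D$.*

*Proof.* Let $J_z=\det\nabla\Phi_z$, and let $a_z$ be the bilinear form with kernel
$$K(\Phi_z(x)-\Phi_z(y))\,J_z(x)J_z(y).$$
By (2.1), this kernel differs from $K(x-y)$ by at most $C\|z\|K(x-y)$. For small $\|z\|$, the forms $a_z$ are therefore bounded, holomorphic in $z$, and satisfy $\operatorname{Re}a_z(v,\bar v)\ge\frac12a(v,\bar v)$.

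By the Lax–Milgram lemma, the problem
$$a_z(w_z,v)=\int(g\circ\Phi_z)J_z\,v\qquad\text{for all }v\in\widetilde H^s(D)$$
has a unique solution in $w+\widetilde H^s(D)$. It is holomorphic in $z$ and obeys the stated bound. For real $z$, a change of variables shows that $w\circ\Phi_z$ is this solution. ∎

We apply the lemma in two situations.

**(F)** A subspace $\mathcal T$ satisfies $\partial_\nu1_\Omega=0$ in $B_1$ for all $\nu\in\mathcal T$. We put $\Theta_\zeta(x)=x+\zeta$ for $\zeta\in\mathcal T$.

**(G)** We have $\Omega\cap B_1=\{x\in B_1:x_d>\psi(x')\}$. Here $\psi$ is holomorphic on $\{|x'|<2\}\subset\mathbb C^{d-1}$, is real at real points, and satisfies $\psi(0)=0$ and $|\nabla\psi|\le\kappa/4$. For $\zeta\in\mathbb R^{d-1}$ we put
$$\Theta_\zeta(x)=(x'+\zeta,\ x_d+\psi(x'+\zeta)-\psi(x')).$$

**Lemma 4.2.** *Assume (F) or (G). Let $w\in\mathcal S(0,1)$ and $S=S(w;0,1)$.*

(a) *The map $\zeta\mapsto w\circ\Theta_\zeta\in H^s(B_{1/8})$ extends holomorphically to complex $|\zeta|<c$, with norm $\lesssim S$.*

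(b) *Let $0\le\chi_1\le1$ be measurable, equal to $1$ on $B_b$, and zero outside $B_{1/8}$. Let $\chi_1^\zeta=\chi_1\circ\Theta_\zeta^{-1}$ on $\Theta_\zeta(B_{1/8})$, and $\chi_1^\zeta=0$ elsewhere. Then*
$$\mathcal R(x,\zeta)=\int(1-\chi_1^\zeta(y))\,w(y)\,K(\Theta_\zeta(x)-y)\,dy$$
*extends holomorphically to complex $|x|,|\zeta|<c_b$, with $|\mathcal R|\le C_bS$.*

*Proof.* Let $\chi\in C_c^\infty(B_{1/4})$ satisfy $0\le\chi\le1$ and equal $1$ on $B_{1/8}$. Put $\Phi_\zeta(x)=\Theta_{\chi(x)\zeta}(x)$, which is the identity outside $B_{1/4}$. For small real $\zeta$, this diffeomorphism preserves $D=\Omega\cap B_{1/4}$ up to null sets.

Let $\chi_0\in C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. By Lemma 3.1(3), $\|\chi_0w\|_{H^s}\lesssim S$. By (3.1) and (2.1), the restriction of $L(\chi_0w)$ to $D$ extends holomorphically to a fixed complex neighborhood of $B_{1/4}$, with bound $\lesssim S$.

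Apply Lemma 4.1 to $\chi_0w$ and add $(1-\chi_0)w$. We obtain a holomorphic extension $w_\zeta$ of $w\circ\Phi_\zeta$ with
$$\|w_\zeta\|_{H^s(B_{1/2})}+T(w_\zeta;0,1)\lesssim S.$$
This proves (a). For (b), substitute $\Phi_\zeta(y)$ for $y$:
$$\mathcal R(x,\zeta)=\int(1-\chi_1(y))\,w_\zeta(y)\,K(\Theta_\zeta(x)-\Phi_\zeta(y))\,J_\zeta(y)\,dy.$$
Only points with $|y|\ge b$ contribute. There the argument of $K$ differs from $-y$ by $O(|x|+|\zeta|)$, so (2.1) applies. ∎

**Corollary 4.3.** *There is $c_1\in(0,1)$ with the following property. Let $w\in\mathcal S(x_0,R)$, and suppose that $\partial_{\nu_i}1_\Omega=0$ in $B_R(x_0)$ for $i=1,\dots,k$. Then $D_{\boldsymbol\nu}w$ agrees in $B_{c_1R}(x_0)$ with some $w'\in\mathcal S(x_0,c_1R)$ that satisfies*
$$N(w';x_0,c_1R)\lesssim(Ck/R)^k\,N(w;x_0,R).$$

*Proof.* Since $\Lambda$ decreases in $R$, it suffices to prove the bound with $S$ in place of $N$. That statement is scale invariant, so take $x_0=0$ and $R=1$. We are in case (F), with $\mathcal T$ spanned by the $\nu_i$.

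Choose a smooth $\chi_1$ in Lemma 4.2, with $b=1/16$. For small real $\zeta$, translation invariance and (3.1) give
$$L(\chi_1w_\zeta)=g(\cdot+\zeta)+\mathcal R(\cdot,\zeta)\quad\text{in }\Omega\cap B_{c_1}.$$
By the identity theorem, this persists for complex $|\zeta|<c_1$. Thus $\chi_1w_\zeta\in\mathcal S(0,c_1)$, and $S(\chi_1w_\zeta;0,c_1)\lesssim S(w;0,1)$.

Put $\zeta=\sum z_i\nu_i$ and $w'=\partial_{z_1}\cdots\partial_{z_k}(\chi_1w_\zeta)|_{z=0}$. Cauchy's formula on the torus $|z_i|=c_1/(2k)$ proves the claim. ∎

On balls contained in $\Omega$, all directions are allowed. With (3.2), this shows that local solutions are analytic inside $\Omega$.

### 4.2. Proof of Theorem 2.1

Fix $x\in\Omega$. The vectors $\nu$ with $\partial_\nu1_\Omega=0$ in $B_R(x)$ form a subspace, which shrinks as $R$ grows. Hence the numbers $R_{\nu_i}(x)$ take at most $d$ distinct values $R_1>\dots>R_m$. Let $k_j$ be the multiplicity of $R_j$.

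Start from $N(u;x,R_1)\le M$. At step $j$, restrict to the radius $c_1^{j-1}R_j$ by (3.3), and apply Corollary 4.3 to the $k_j$ directions with $R_{\nu_i}(x)=R_j$. After $m\le d$ steps, $D_{\boldsymbol\nu}u$ agrees near $x$ with a function $w$ such that
$$N(w;x,c_1^mR_m)\lesssim M\prod_j\big(Cc_1^{-d}k_j/R_j\big)^{k_j}.$$
Since $\prod_jk_j^{k_j}\le k^k\le e^kk!$, the theorem follows from (3.2). ∎

## 5. Analyticity up to the boundary

### 5.1. Factorization at an analytic graph

**Proposition 5.1.** *Assume (G), and let $w\in\mathcal S(0,1)$ and $S=S(w;0,1)$. Then*
$$w(x)=(x_d-\psi(x'))^s\mathcal A(x)\quad\text{in }\Omega\cap B_c,$$
*where $\mathcal A$ is holomorphic on $\mathbb B_c$ and $|\mathcal A|\lesssim S$.*

*Proof.* We reduce the equation to a one-dimensional fractional Laplacian composed with a Volterra operator.

**Step 1** (tangential analyticity). Put $W(z,t)=w(z,t+\psi(z))$, which vanishes for small $t<0$. In these coordinates $\Theta_\zeta$ is the translation in $z$. Lemma 4.2(a) gives $\|\partial_z^\alpha W\|_{H^s}\lesssim C^{|\alpha|}\alpha!\,S$ on a fixed cylinder. By Sobolev embedding in $z$, the map $z\mapsto W(z,\cdot)\in H^s(-c_2,c_2)$ is holomorphic and bounded by $CS$ on a polydisc of radius $2c_2$, for some small $c_2$.

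Let $\sigma\ll c_2$ be chosen below, and put
$$\rho=\kappa\sigma/8,\qquad V=W1_{\{0<t<\rho\}},\qquad V_\alpha=\partial_z^\alpha V/\alpha!.$$
On the polydisc of radius $c_2$, we have $\|V_\alpha(z,\cdot)\|_{L^2}\lesssim c_2^{-|\alpha|}S$.

**Step 2** (localization). Let $\mathcal K$ be the finite-part distribution of $K$, so that $Lw(x)=-\langle\mathcal K,w(x+\cdot)\rangle$. For real $z$, put
$$\psi_z(h')=\psi(z+h')-\psi(z),\qquad\mathcal K_z(h)=\mathcal K(h',h_d+\psi_z(h')).$$
Use Lemma 4.2(b) with $\chi_1$ the indicator of $\{|y'|<\sigma,\ |y_d-\psi(y')|<\rho\}$. For small real $z$ and small $t>0$,
$$\big\langle 1_{\{|h'|<\sigma\}}\mathcal K_z,\ V(z+\cdot,t+\cdot)\big\rangle=-g(z,t+\psi(z))-\mathcal R((0,t),z).\tag{5.1}$$
The right-hand side is holomorphic in $(z,t)$ near $0$ and bounded by $C_\sigma S$.

**Step 3** (expansion of the kernel). The distribution
$$\mathcal K_z^\epsilon(h)=\mathcal K(h',h_d+\psi_z(\epsilon h')/\epsilon)$$
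is smooth in the real parameter $\epsilon$. Let $\mathcal K_{z,j}$ be its $j$-th Taylor coefficient at $\epsilon=0$. For real $\theta\ne0$, we have $\mathcal K_z^\epsilon(\theta h)=|\theta|^{-d-2s}\mathcal K_z^{\epsilon\theta}(h)$. So $\mathcal K_{z,j}$ is homogeneous of degree $j-d-2s$ and has parity $(-1)^j$.

Off the origin, (2.1) and Cauchy's estimate on $|\epsilon|\le1/|h'|$ give
$$|\mathcal K_{z,j}(h',h_d+\tau)|\lesssim|h'|^j|h|^{-d-2s}\qquad(h\text{ real},\ |\tau|\le\kappa|h|/2).\tag{5.2}$$
This holds for complex $z$ and $\tau$, and the dependence on both is holomorphic. For $j\ge2$, homogeneity shows that $\mathcal K_{z,j}$ is a locally integrable function.

We claim that $\mathcal K_z=\sum_j\mathcal K_{z,j}$ on $\{|h'|<1\}$. The difference is supported at the origin. For a test function $v$,
$$\langle\mathcal K_z,v(\cdot/\epsilon)\rangle=\epsilon^{-2s}\langle\mathcal K_z^\epsilon,v\rangle=\langle\mathcal K_{z,0}+\mathcal K_{z,1},v(\cdot/\epsilon)\rangle+O(\epsilon^{2-2s}).$$
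The terms with $j\ge2$ also contribute $O(\epsilon^{2-2s})$. So the difference, tested with $v(\cdot/\epsilon)$, tends to zero for every $v$. A distribution supported at the origin with this property vanishes.

**Step 4** (reduction to one dimension). For a pair $(j,\alpha)$, put
$$n=j+|\alpha|,\qquad q=(h')^\alpha\mathcal K_{z,j},\qquad m(\tau)=\int_{|h'|<\sigma}q(h',\tau)\,dh'.$$
At most $d^n$ pairs share the same $n$. Expand $V(z+h',\cdot)=\sum_\alpha(h')^\alpha V_\alpha(z,\cdot)$. As a distribution in $t$, the left-hand side of (5.1) becomes
$$\sum_{j,\alpha}\int m(\tau-t)V_\alpha(z,\tau)\,d\tau.$$
The series converges for small $\sigma$, because $\|m\|_{L^1}\lesssim\sigma^{n-2s}$ when $n\ge2$.

The distribution $\partial_d^nq$ is even and homogeneous of degree $-d-2s$. Its integral over $h'\in\mathbb R^{d-1}$ converges at infinity and is an even distribution on $\mathbb R$, homogeneous of degree $-1-2s$. It is therefore a multiple of $\mathrm{f.p.}|\tau|^{-1-2s}$. This includes $s=1/2$, because the derivative of the Dirac mass is odd. Hence
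$$m^{(n)}=p_{j,\alpha}(z)\,\mathrm{f.p.}|\tau|^{-1-2s}-e,$$
where
$$p_{j,\alpha}(z)=\int\partial_d^nq(h',1)\,dh',\qquad e(\tau)=\int_{|h'|>\sigma}\partial_d^nq(h',\tau)\,dh'.$$
By (5.2) and Cauchy's estimate, with $C$ independent of $\sigma$,
$$\begin{aligned}|p_{j,\alpha}|&\lesssim C^nn!,\\ |e(\tau)|&\lesssim C^nn!\,\sigma^{-1-2s}&&\text{for }|\tau|\le2\rho,\\ |m^{(l)}(\rho-t)|&\lesssim l!\,(C/\rho)^l\sigma^n\rho^{-1-2s}&&\text{for }|t|\le\kappa\rho/4.\end{aligned}$$
All these functions are holomorphic in the indicated complex ranges, and in $z$. Moreover, $p_0:=p_{0,0}=\int K(h',1+\nabla\psi(z)\cdot h')\,dh'$ satisfies $|p_0|\gtrsim1$ by (2.1).

Let $I$ denote integration in $t$ from $0$, and put $Y=1_{\{0<t<\rho\}}I^nV_\alpha$. Integrating by parts $n$ times gives
$$\int m(\tau-t)V_\alpha\,d\tau=(-1)^n\int m^{(n)}(\tau-t)Y\,d\tau+\sum_{l<n}(-1)^lm^{(l)}(\rho-t)\,(I^{l+1}V_\alpha)(\rho).$$
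We have
$$\|Y\|_{L^2}\le\frac{\rho^n}{n!}\|V_\alpha\|_{L^2},\qquad|(I^{l+1}V_\alpha)(\rho)|\le\frac{\rho^{l+1/2}}{l!}\|V_\alpha\|_{L^2}.$$
So the boundary terms and the term containing $e$ are holomorphic for $|t|<\kappa\rho/4$, and bounded by $C_\sigma(n+1)(C\sigma)^nS$. Fix $\sigma$ so small that these bounds are summable over $(j,\alpha)$. Put
$$Z=1_{\{0<t<\rho\}}\sum_{j,\alpha}(-1)^np_{j,\alpha}I^nV_\alpha.$$
This series converges in $L^2(\mathbb R)$, with norm $\lesssim S$, and its part with $n\ge1$ converges in $H^1(-\infty,\rho)$. Thus $Z(z,\cdot)\in H^s(-\infty,\rho)$.

Equation (5.1) now reads
$$(-\partial_t^2)^sZ(z,\cdot)=G(z,\cdot)\quad\text{on }(0,c_3),$$
where $G$ is holomorphic and bounded by $CS$ on a polydisc of radius $c_3$. The identity extends from real to complex $z$. Lemma A.1 gives $Z/p_0=t^s\mathcal A_0(z,t)$ for $0<t<c_3/4$, with $\mathcal A_0$ holomorphic for $|t|<c_3/4$ and in $z$, and $|\mathcal A_0|\lesssim S$.

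**Step 5** (inversion). On $(0,\rho)$ we have
$$\frac Z{p_0}=V-\sum_{n\ge1}Q_nI^nV,\qquad Q_n=-\frac{(-1)^n}{p_0}\sum_{j+|\alpha|=n}p_{j,\alpha}\frac{\partial_z^\alpha}{\alpha!}.$$
Let $\|\cdot\|_r$ be the supremum norm in $z$ on the polydisc of radius $r\le c_3$. Cauchy's estimate gives $\|Q_nv\|_{r-\epsilon}\le n!\,(C/\epsilon)^n\|v\|_r$, also for Banach-valued $v$.

Put $E_0=\mathrm{id}$. For $l\ge1$, let $E_l$ be the sum of the products $Q_{n_1}\cdots Q_{n_i}$ over the $2^{l-1}$ compositions $l=n_1+\dots+n_i$. Allot the loss of radius $c_3n_j/(2l)$ to the factor $Q_{n_j}$. This gives
$$\|E_lv\|_{c_3/2}\le(Cl)^l\|v\|_{c_3},$$
and the same bound for each $E_{l-n}Q_n$.

The operator $I^l$ commutes with the $Q_n$ and has norm at most $\rho_1^l/l!$ on $L^2(0,\rho_1)$. For small $\rho_1$, the double series
$$\sum_lE_lI^l\Big(V-\sum_{n\ge1}Q_nI^nV\Big)$$
therefore converges absolutely. It equals $V$, since $E_l=\sum_{n=1}^lE_{l-n}Q_n$. Thus $V=\sum_lE_lI^l(t^s\mathcal A_0)$ on $(0,\rho_1)$.

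For $l\ge1$,
$$I^l(t^s\mathcal A_0)=\frac{t^{s+l}}{(l-1)!}\int_0^1(1-\theta)^{l-1}\theta^s\mathcal A_0(z,\theta t)\,d\theta.$$
So $V/t^s$ is a series of holomorphic functions, whose $l$-th term is bounded by $CS(C|t|)^l$. It converges for small complex $t$. ∎

### 5.2. Proof of Theorem 2.2

(a) After a translation, a rotation and a dilation, (G) holds and $u\in\mathcal S(0,1)$. The signed distance to an analytic hypersurface is analytic nearby. Hence $\delta(x)/(x_d-\psi(x'))$ extends to a positive analytic function near $0$, and Proposition 5.1 applies.

(b) Let $H$ be a half-space with $0\in\partial H$, and put $\ell=\operatorname{dist}(\cdot,\mathbb R^d\setminus H)$. The function $\ell^s$ lies in $H^s_{\rm loc}$. It is $L$-harmonic in $H$, because $L$ acts on functions of one variable as a multiple of $(-\partial^2)^s$, which annihilates $t_+^s$ on $t>0$. Apply Lemma 3.1(2) to a cut-off of $\ell^s$, and Proposition 5.1 to $\phi_{H\cap B_1}$. Together with Lemma 3.1(1), they give
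$$\phi_{H\cap B_1}\simeq\ell^s\quad\text{in }B_{1/2}.\tag{5.3}$$

Now let $x$ and $r$ be as in the theorem. Directions with $R_{\nu_i}(x)>r$ are parallel to the boundary of the half-space, so their derivatives commute with $\delta^{-s}$ near $x$. Apply these derivatives first, as in Section 4.2. The result agrees near $x$ with some $w\in\mathcal S(x,r')$, where $r'=c_1^dr$. If there are $k'$ such directions, then
$$N:=N(w;x,r')\lesssim M(Ck')^{k'}\prod_{R_{\nu_i}(x)>r}R_{\nu_i}(x)^{-1}.$$
It remains to bound derivatives of $w/\delta^s$ of order $j=k-k'$ by $CN(Cj/r)^j\phi(x)/\delta(x)^s$. Fix a small constant $c_4$.

If $\delta(x)\ge c_4r'$, the bound follows from (3.3), Corollary 4.3 on $B_{c_4r'}(x)$, (3.2) and Leibniz' rule.

Otherwise, let $p$ be the boundary point nearest to $x$, and put $\Lambda=\Lambda(p,r'/2)$. Then $S(w;p,r'/2)\lesssim N\Lambda$. By Proposition 5.1, rescaled, $w/\delta^s$ extends holomorphically to $\mathbb B_{2c_4r'}(p)$ and is bounded there by $CN\Lambda r^s$. Lemma 3.2 and (5.3) give $\Lambda r^s\lesssim\phi(x)/\delta(x)^s$. Cauchy's estimate completes the proof. ∎

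## 6. Weighted estimates in polytopes

### 6.1. The exponent of a cone

**Lemma 6.1.** *Let $\mathcal C$ be a nonempty open cone, and put $\phi_1=\phi_{\mathcal C\cap B_1}$. There is a unique $\lambda=\lambda(\mathcal C)\in[0,2s)$ such that*
$$\phi_1(\epsilon x)\simeq\epsilon^\lambda\phi_1(x)\qquad(|x|<1/2,\ 0<\epsilon\le1),\tag{6.1}$$
*with constants depending only on $K$. The exponent does not increase when $\mathcal C$ grows, and it equals $s$ for half-spaces. It tends to $2s$ as $|\mathcal C\cap B_1|\to0$.*

*Proof.* Apply Lemma 3.2 to the domain $\mathcal C\cap B_1$, with $R=\epsilon$. By scaling,
$$\phi_1(\epsilon x)\simeq\mu(\epsilon)\phi_1(x),\qquad\mu(\epsilon)=\epsilon^{2s}\Lambda(0,\epsilon).$$
Hence $\mu(\epsilon\epsilon')\simeq\mu(\epsilon)\mu(\epsilon')$. So $h(t)=\log\mu(e^{-t})$ is locally bounded, and $|h(t+t')-h(t)-h(t')|\le C$. The limit of $2^{-n}h(2^nt)$ exists, is additive, and lies within $C$ of $h(t)$. It therefore equals $-\lambda t$ for some $\lambda$. This proves (6.1), and also
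$$\Lambda(0,\epsilon)\simeq\epsilon^{\lambda-2s}.\tag{6.2}$$

Boundedness of $\phi_1$ gives $\lambda\ge0$, and $\Lambda\ge1$ gives $\lambda\le2s$. If $\lambda=2s$, then (6.1) implies $\int\phi_1(y)|y|^{-d-2s}dy=\infty$, which contradicts (6.2).

Monotonicity follows from that of the torsion function, and the value for half-spaces from (5.3). The last claim follows from (6.2) and the bound $\Lambda(0,\epsilon)\le1+C\epsilon^{-d-2s}|\mathcal C\cap B_1|$. ∎

We set $\lambda_F=\lambda(\mathcal C_F)$. For $(-\Delta)^s$, the boundary Harnack principle [5] identifies $\lambda(\mathcal C)$ with the degree of the Martin kernel in [4]; we do not use this.

### 6.2. Weights and global regularity

Say that a positive continuous function $\omega$ on a polytope has *type* $(a_F)$ if, for every face $F$ and every $p\in F$,
$$\omega(p+\tau+\epsilon e)\simeq\epsilon^{a_F}\omega(p+e).$$
Here $\tau$ is parallel to $F$ with $|\tau|\le r_p$, the vector $e\in\mathcal C_F$ is orthogonal to $F$ with $|e|=r_p$, and $0<\epsilon\le1$. The constants may depend on $p$. Types add under products.

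**Lemma 6.2.** *A function of type $(0)$ is comparable to $1$. For $1\le q<\infty$, a function of type $(a_F)$ lies in $L^q(\Omega)$ if and only if $a_F>-\operatorname{codim}F/q$ for all $F$.*

*Proof.* We prove each statement near the points of $F$, by descending induction on $\dim F$. Compactness of $\overline\Omega$ then gives the global statement.

The closure of the shell $\{p+\tau+\epsilon e:1/2\le\epsilon\le1\}$ is compact and meets only faces of higher dimension. So the induction hypothesis applies to the shell, and the first claim follows.

For the second claim, the integral of $\omega^q$ over all points $p+\tau+\epsilon e$ is comparable to
$$\int_0^1\epsilon^{qa_F+\operatorname{codim}F-1}\,d\epsilon\cdot\int\omega(p+e)^q\,de.$$
The last factor is positive, and it is comparable to the integral over the shell. This proves both necessity and sufficiency. ∎

Polytopes, curvilinear polytopes and Lipschitz domains satisfy $|B_r(p)\setminus\Omega|\gtrsim r^d$ for $p\in\partial\Omega$. Consequently,
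$$\int_{\mathbb R^d\setminus\Omega}K(x-y)\,dy\gtrsim\delta(x)^{-2s}\qquad(x\in\Omega).\tag{6.3}$$
This implies Hardy's inequality $\int v^2\delta^{-2s}\lesssim a(v,v)$ on $\widetilde H^s(\Omega)$.

**Lemma 6.3.** *If $\Omega$ is Lipschitz, then $\|u\|_{L^2(\{\delta<\tau\})}\lesssim M\tau^{s+1/2}$ for all $\tau>0$.*

*Proof.* Choose a smooth vector field $X$, supported near $\partial\Omega$, that points uniformly into $\Omega$. For small $\tau$, the map $\Phi=\mathrm{id}+\tau X$ sends $\Omega$ into $\{x\in\Omega:\delta(x)\ge c\tau\}$. Put $u^\tau=u\circ\Phi^{-1}\in\widetilde H^s(\Omega)$.

A change of variables gives $a(u^\tau,u^\tau)\le(1+C\tau)a(u,u)$ and $|\int f(u^\tau-u)|\lesssim M^2\tau$. Since $u$ minimizes $\mathcal J(v)=\frac12a(v,v)-\int fv$,
$$\tfrac12a(u^\tau-u,u^\tau-u)=\mathcal J(u^\tau)-\mathcal J(u)\lesssim M^2\tau.$$
Now apply Hardy's inequality to $u^\tau-u$, and note that $u^\tau=0$ on $\{\delta<c\tau\}$. ∎

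### 6.3. Proof of Theorem 2.3

The function $r_G$ has type $1$ at $F$ if $G\succeq F$, and type $0$ otherwise. The function $\delta$ has type $1$ at every face.

Lemma 3.2 on $B_{4r_p}(p+\tau)$, scaling and (6.1) give
$$\phi(p+\tau+\epsilon e)\simeq\phi_1\Big(\frac{\epsilon e}{4r_p}\Big)\simeq\epsilon^{\lambda_F}\phi_1\Big(\frac e{4r_p}\Big)\simeq\epsilon^{\lambda_F}\phi(p+e),$$
where $\phi_1=\phi_{\mathcal C_F\cap B_1}$. So $\phi$ has type $(\lambda_F)$. The cone of a facet is a half-space, so $\lambda_F=s$ for facets.

(a) The quotient $\phi/\prod_Fr_F^{\mu_F}$ has type $(0)$, and Lemma 6.2 applies.

(b) By Theorem 2.1, the bounds (2.3) hold if $\omega\phi\in L^q$. The case $f=1$, $k=0$ shows that this condition is necessary. Lemma 6.2 translates it into the stated inequalities.

(c) In the same way, the condition is
$$s+t<\lambda_F+\tfrac12\operatorname{codim}F\qquad\text{for all }F.\tag{6.4}$$
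For facets this says $t<1/2$. In codimension at least three, it follows from $t<1/2$ and $\lambda_F\ge0$.

In codimension two, $\mathcal C_F$ lies in a wedge $\mathcal W$ of opening less than $2\pi$. Take a Lipschitz polytope that has $\mathcal W$ as the cone of one of its faces. By Lemma 6.3, its torsion function times $\delta^{-s-t}$ lies in $L^2$ for all $t<1/2$. Lemma 6.2 then gives $\lambda(\mathcal W)\ge s-1/2$. By monotonicity $\lambda_F\ge s-1/2$, so (6.4) holds for $t<1/2$. ∎

## 7. Curved faces and variable coefficients

We now prove Theorem 2.4. Constants may depend on $\Omega$, $\Psi$, $R_0$ and $A$.

### 7.1. One deformation for all directions

Let $\widetilde R_\nu$ be a regularized distance to $\operatorname{supp}\partial_\nu1_P$, as in [20, Ch. VI, §2]. After multiplication by a constant, it satisfies
$$cR_\nu\le\widetilde R_\nu\le R_\nu,\qquad|\nabla\widetilde R_\nu|\lesssim1,\qquad|\nabla^2\widetilde R_\nu|\lesssim1/R_\nu\quad\text{in }B_3,$$
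uniformly in $\nu$. Let $\chi\in C_c^\infty(B_3)$ satisfy $0\le\chi\le1$ and equal $1$ near $\overline P\cap\overline{B_2}$. In case (b), we also require that $A$ be analytic near $\Psi(\operatorname{supp}\chi)$.

For $z\in\mathbb C^k$, put $\|z\|=\sum|z_i|$ and
$$\Xi_z(y)=y+\chi(y)\sum_iz_i\widetilde R_{\nu_i}(y)\nu_i,\qquad\Phi_z=\Psi\circ\Xi_z\circ\Psi^{-1}.$$
Extend $\Phi_z$ by the identity. For small $\|z\|$, uniformly in $k$,
$$\|\Phi_z-\mathrm{id}\|_{W^{1,\infty}}\lesssim\|z\|,\qquad|\nabla^2\Phi_z|\lesssim\|z\|/\delta\ \text{ in }\Omega.\tag{7.1}$$

For small real $z$, we have $\Phi_z(\Omega)=\Omega$. To see this, fix $y\notin\partial P$ and perform the $k$ displacements in order of increasing $R_{\nu_i}(y)$. The $i$-th displacement stays in the ball of radius $R_{\nu_i}(y)$ about $y$, where $P$ is invariant in the direction $\nu_i$. So the homeomorphism $\Xi_z$ preserves $P$ and its exterior.

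We claim that $u\circ\Phi_z$ has a holomorphic extension $u_z$ with
$$\|u_z\|_{L^2(\Omega)}\lesssim M\qquad\text{for }\|z\|<c.\tag{7.2}$$
In case (a), this is Lemma 4.1. In case (b), we use the extension theorem of [21]: the quadratic form of $(-\nabla\cdot A\nabla)^s$ at $v$ is a constant multiple of the minimum of
$$\int_{\mathbb R^d\times(0,\infty)}y^{1-2s}\big(A\nabla_xU\cdot\nabla_xU+|\partial_yU|^2\big)\,dx\,dy$$
over all $U$ with trace $v$. In particular, it is comparable to $|v|_{H^s}^2$.

The substitution $x\mapsto\Phi_z(x)$ replaces the coefficients $A$ and $1$ by
$$J_z(\nabla\Phi_z)^{-1}(A\circ\Phi_z)(\nabla\Phi_z)^{-T}\quad\text{and}\quad J_z.$$
These are holomorphic in $z$ and differ from $A$ and $1$ by $O(\|z\|)$ in $L^\infty$. So the proof of Lemma 4.1 applies on the space of finite-energy functions with trace in $\widetilde H^s(\Omega)$, and gives (7.2). The same substitution shows that Lemma 6.3 holds for this operator. Using the deformations $x+\chi'(x)\zeta$ with $\chi'\in C_c^\infty(\Omega)$ shows that $u$ is smooth in $\Omega$.

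In both cases, on $P\cap B_2$,
$$\partial_{z_1}\cdots\partial_{z_k}u_z\big|_{z=0}\circ\Psi=\Big(\prod_i\widetilde R_{\nu_i}\Big)D_{\boldsymbol\nu}(u\circ\Psi).\tag{7.3}$$

**Lemma 7.1.** *Let $U$ be a Banach-valued holomorphic function on $\{z\in\mathbb C^k:\|z\|<c\}$. Suppose that its norm is at most $m_1$ everywhere and at most $m_0$ at real points. Then, for $0<\eta<1$,*
$$\|\partial_{z_1}\cdots\partial_{z_k}U(0)\|\le\Big(\frac{4k}{\eta c}\Big)^k\big(m_0+m_0^{1-\eta}m_1^\eta\big).$$

*Proof.* Let $z=\xi+i\xi'$ with $\|z\|\le\eta c/4$. The function $\tau\mapsto U(\xi+2\tau\xi'/\eta)$ is holomorphic in the unit disc. In the upper half-disc, the semicircle has harmonic measure $\frac4\pi\arctan(\eta/2)\le\eta$ at the point $i\eta/2$. The two-constants theorem gives $\|U(z)\|\le m_0+m_0^{1-\eta}m_1^\eta$. Now apply Cauchy's formula on $|z_i|=\eta c/(4k)$. ∎

### 7.2. Proof of Theorem 2.4(b)

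Let $\Omega_j=\{x\in\Omega:2^{-j-1}<\delta(x)\le2^{-j}\}$. For real $z$, we have $\delta\circ\Phi_z\simeq\delta$. Lemma 6.3 therefore gives $\|u_z\|_{L^2(\Omega_j)}\lesssim M2^{-j(s+1/2)}$.

Apply Lemma 7.1 in $L^2(\Omega_j)$, using (7.2) for complex $z$. The derivative in (7.3) then has norm at most
$$CM(Ck/\eta)^k\,2^{-j(s+1/2)(1-\eta)}$$
on $\Omega_j$. Choose $\eta$ with $(s+1/2)(1-\eta)>s+t$ and sum over $j$. ∎

### 7.3. Proof of Theorem 2.4(a)

**Step 1** (a strict supersolution). Fix $\theta\in(0,1)$ and put $w=\phi^\theta$. Let $x\in\Omega$ and $\delta=\delta(x)$. Lemma 3.2 gives $\phi\simeq\delta^{2s}\Lambda(x,\delta)$ on $B_{\delta/2}(x)$. In particular, $\phi\gtrsim\delta^{2s}$. Theorem 2.1 with $f=1$ and Hölder's inequality now give
$$|\nabla^jw|\lesssim w(x)\delta^{-j}\ \text{ on }B_{\delta/2}(x)\ \ (j\le2),\qquad T(w;x,\delta)\lesssim w(x)\delta^{-2s}.\tag{7.4}$$
By concavity,
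$$w(x)-w(y)\ge\theta\phi(x)^{\theta-1}(\phi(x)-\phi(y))+(1-\theta)w(x)1_{\mathbb R^d\setminus\Omega}(y).$$
With (6.3), this yields $Lw(x)\gtrsim(1-\theta)w(x)\delta^{-2s}$.

**Step 2** (real deformations). Let $z$ be real, and put $w^z=w\circ\Phi_z^{-1}$. A $C^2$ change of variables does not affect the principal value, so
$$Lw^z(\Phi_z(x))=Lw(x)+\mathrm{P.V.}\!\int(w(x)-w(x+h))\widetilde K(h)\,dh,$$
where
$$\widetilde K(h)=K(\Phi_z(x+h)-\Phi_z(x))J_z(x+h)-K(h).$$
By (7.1), $|\widetilde K|\lesssim\|z\|K$. Since $K$ is even, we also have
$$|\widetilde K(h)-\widetilde K(-h)|\lesssim\|z\|\,\frac{|h|}\delta\,K(h)\qquad\text{for }|h|<\delta/2.$$
By (7.4), the integral is $O(\|z\|w(x)\delta^{-2s})$. Since $w\delta^{-2s}\gtrsim1$, there is $c_\theta>0$ such that $Lw^z\ge c_\theta$ in $\Omega$ whenever $\|z\|<c_\theta$.

Put $v=\pm u-Mw^z/c_\theta$. This function is bounded, is $C^2$ in $\Omega$, vanishes outside $\Omega$, and satisfies $Lv\le0$ pointwise in $\Omega$. We claim that $v\le0$.

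Suppose that $m=\sup v>0$. Choose $x_0\in\Omega$ with $v(x_0)>m-\epsilon$. Add to $v$ a smooth bump of height $\epsilon$ at $x_0$, supported in $B_{\delta(x_0)/2}(x_0)$. The sum attains a global maximum larger than $m$ in this ball. By (6.3), $L$ of the sum is $\gtrsim m\delta(x_0)^{-2s}$ at the maximum point. But it is also $\lesssim\epsilon\delta(x_0)^{-2s}$, which is a contradiction for small $\epsilon$. Therefore
$$|u_z|\le M\phi^\theta/c_\theta\qquad\text{for real }\|z\|<c_\theta.\tag{7.5}$$

**Step 3** (conclusion). Let $x\in\Psi(P\cap B_1)$ and $B=B_{c\delta(x)}(x)$, with $c$ small. Apply Lemma 7.1 in the root-mean-square norm on $B$. By (7.5) and (7.2), we may take
$$m_0=C_\theta M\phi(x)^\theta,\qquad m_1=CM\delta(x)^{-d/2}.$$
Since $\delta^{2s}\lesssim\phi\lesssim1$, we have $m_0+m_0^{1-\eta}m_1^\eta\lesssim M\phi(x)\delta(x)^{-\varepsilon}$ when $1-\theta$ and $\eta$ are small in terms of $\varepsilon$. By (7.3), the asserted bound holds in the root-mean-square sense on $\Psi^{-1}(B)$.

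On that set, each $R_\nu$ is $\gtrsim\delta(x)$ and varies by a bounded factor. Apply the bound with up to $d$ additional derivatives. The scaled Sobolev embedding then gives the pointwise estimate.

**Step 4** (the loss is necessary). Let
$$P=\{\eta<x_1<1,\ 0<x_3<x_2<1\},\qquad\Psi(x)=(x_1,x_2,x_1x_3),\qquad\Omega=\Psi(P).$$
Put $\mathcal W_b=\{y:0<y_3<by_2\}$. By Lemma 6.1, we can fix a small $\eta$ with $\lambda(\mathcal W_{3\eta})>\lambda(\mathcal W_{1/2})$.

Near $(2\eta,0,0)$, the set $\Omega$ is contained in $\mathcal W_{3\eta}$. Near $(3/4,0,0)$, it contains $\mathcal W_{1/2}$. Lemmas 3.2 and 6.1 give, as $r\to0$,
$$\phi(\Psi(2\eta,2r,r))\lesssim r^{\lambda(\mathcal W_{3\eta})},\qquad\phi(\Psi(3/4,2r,r))\gtrsim r^{\lambda(\mathcal W_{1/2})}.$$
The segment between $(2\eta,2r,r)$ and $(3/4,2r,r)$ is covered by a fixed finite number of charts obtained by rescaling $\Psi$. If the estimate held with $\varepsilon=0$, $f=1$ and $k=1$, then $|\partial_1\log(\phi\circ\Psi)|$ would be bounded on this segment, uniformly in $r$. The two values of $\phi$ would then be comparable, a contradiction. ∎

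## 8. Conclusion

On polytopes of any dimension, the torsion function controls all derivatives of the solution with analytic growth. It determines exactly which weighted bounds hold, and at facets the factor $\delta^s$ is the only singularity. Curved edges force an arbitrarily small loss.

Two refinements are not proved here. For variable coefficients we obtain only weighted $L^2$ bounds, with $\gamma$ depending on $t$. On curved faces, the analyticity of $u/\delta^s$ is local, without estimates that are uniform up to the edges.

## Appendix A. Factorization in one dimension

The following is a local, quantitative form of the result in [1].

**Lemma A.1.** *Let $0<c\le1$. Let $Z\in L^2(\mathbb R)$ be supported in $[0,1]$, with $Z\in H^s(-\infty,c)$. Suppose that $(-\partial^2)^sZ=G$ on $(0,c)$, where $G$ is bounded and holomorphic for $|t|<c$.*

*Then $Z=t^s\mathcal A$ on $(0,c/4)$, where $\mathcal A$ is holomorphic for $|t|<c/4$, depends linearly on $(G,Z)$, and satisfies*
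$$|\mathcal A|\le C_{s,c}\big(\sup|G|+\|Z\|_{L^2}\big).$$

*Proof.* Let $I^s$ be convolution with $t_+^{s-1}/\Gamma(s)$, and let $Y$ be the distribution supported in $[0,\infty)$ with $I^sY=Z$. Then $\widehat Y=(i\xi)^s\widehat Z$. The values of $Y$ near $0$ depend only on those of $Z$ on $(-\infty,c/2)$, so $Y$ is an $L^2$ function near $0$.

Let $v\in C_c^\infty(0,c/4)$. Since $|\xi|^{2s}=(i\xi)^s(-i\xi)^s$,
$$\langle Y,v\rangle=\langle Z,(-\partial^2)^sI^sv\rangle.$$
Take a smooth $\eta$ with $\eta=1$ on $(-\infty,c/2]$ and $\eta=0$ on $[3c/4,\infty)$. Then $\eta I^sv\in C_c^\infty(0,c)$. Splitting $I^sv$ by means of $\eta$ gives, for $0<t<c/4$,
$$\Gamma(s)Y(t)=\int_t^cG(\tau)\eta(\tau)(\tau-t)^{s-1}d\tau+\int Z\,(-\partial^2)^s\big[(1-\eta)(\cdot-t)^{s-1}\big]\,d\tau.$$
The second integral, and the part of the first over $(c/2,c)$, are holomorphic for $|t|<c/4$ and obey the stated bound. The same holds for the remaining part, which equals
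$$(c/2-t)^s\int_0^1\theta^{s-1}G\big(t+\theta(c/2-t)\big)\,d\theta.$$
Thus $Y$ extends holomorphically from $(0,c/4)$ to $|t|<c/4$. Finally,
$$Z(t)=I^sY(t)=\frac{t^s}{\Gamma(s)}\int_0^1(1-\theta)^{s-1}Y(\theta t)\,d\theta,$$
which is the claimed factorization. ∎
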